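\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,bm}
\usepackage[margin=2.3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{conv}[thm]{Convention}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\VF}{\mathrm{VF}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\K}{\Bbbk}
\newcommand{\LL}{\mathbb L}
\newcommand{\absG}{\lvert\Gamma\rvert}
\newcommand{\gsk}{\mathbf K_+}
\newcommand{\db}{\mathrm{db}}
\newcommand{\misp}{\mu\mathrm I_{\mathrm{sp}}}
\newcommand{\mdsp}{\mu\mathrm D_{\mathrm{sp}}}
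\newcommand{\gb}{\mathfrak b}
\newcommand{\gd}{\mathfrak d}
\newcommand{\gc}{\mathfrak c}
\newcommand{\gp}{\mathfrak p}
\newcommand{\sub}{\subseteq}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\jcb}{Jcb}

\begin{document}

\title[A short construction of the integral]{A short construction of the integral in power-bounded $T$-convex valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yin's Hrushovski--Kazhdan style isomorphisms between Grothendieck semirings of definable sets with volume forms in a power-bounded $T$-convex valued field. One argument covers $\RV$-volume forms and $\Gamma$-volume forms, for arbitrary definable sets and for proper invariant ones. It uses families of open polydiscs in place of standard contractions, $2$-cell decompositions, and covariant transformations. Two definitions on the $\RV$-side of the original statement have to be corrected, and we show by examples that both corrections are needed.
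\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper reproves the main theorem of Yin's article \cite{Y2}, in notation close to that of the original. Fix a complete power-bounded $o$-minimal theory $T$ of real closed fields and a sufficiently saturated model $\VF$ of $T$ with a proper $T$-convex subring $\OO$. Write $\MM$ for the maximal ideal, $\K$ for the residue field, and $\rv : \VF^\times \to \RV = \VF^\times/(1+\MM)$ for the quotient map. The \emph{signed} value group is $\Gamma = \RV/\K^+$ and the ordinary one is $\absG = \RV/\K^\times$. Parameters come from a small elementary submodel $\cS$.

Roughly, the objects of $\mu\VF[k]$ and $\mu\RV[k]$ are the definable subsets of $\VF^k$ and $\RV^k$ carrying a volume form, and the morphisms are the bijections that obey the change of variables formula. The subcategory $\mu\VF^\diamond[k]$ of proper invariant objects consists of bounded sets on which all data are uniformly locally constant. Its counterpart is the subcategory $\mu\RV^{\db}[k]$ of doubly bounded objects. Pulling back along $\rv$ gives a lifting map $\LL$ from the $\RV$-side to the $\VF$-side. The theorem says that $\LL$ is surjective on Grothendieck semirings and that its kernel is the relation of having isomorphic blowups. Inverting $\LL$ gives the integrals
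\[
\int_+ : \gsk\mu\VF[*] \to \gsk\mu\RV[*]/\misp, \qquad
\int_+^\diamond : \gsk\mu\VF^\diamond[*] \to \gsk\mu\RV^{\db}[*]/\mdsp .
\]
With forms valued in $\RV$ or in $\Gamma$, these are the four isomorphisms of \cite[Theorem~5.28]{Y2}. All four are proved here, in Theorem~\ref{main}.

As printed, that statement is false, for two separate reasons. First, $\RV$-morphisms are required there to preserve a signed weight, which translations in $\VF$ do not respect. One must use the unsigned weight, as in \cite{HK}, and leave the sign to the Jacobian. Second, in the doubly bounded category, the aperture of a blowup must be allowed to be a definable function and not just a constant. Examples~\ref{ex:sign} and~\ref{ex:aper} show that the theorem fails if either correction is omitted. The $\VF$-categories and the lifting map are left as they are. We do not discuss the specializations of the integrals in \cite{Y2}.

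The known proofs descend from that of Hrushovski and Kazhdan \cite{HK}. The one in \cite{Y2} builds on \cite{Y1}. It contracts the variables one at a time, compares different orders of contraction through a decomposition into $2$-cells, and factors bijections into maps that move one variable. Most of its work goes into staying within the proper invariant sets; Forey and Yin \cite{FY} follow the same route in algebraically closed valued fields. Stout and Vermeulen \cite{SV} obtain the isomorphism $\int_+$ in all effective $1$-h-minimal fields, including ours, again through a Fubini theorem and a reduction to unary maps. They leave the analogue of $\int^\diamond_+$ for future work.

Three changes shorten the proof.
\begin{itemize}
\item We attach $\RV$-objects to families of \emph{arbitrary} open polydiscs, with no prescribed centers. The source and the target of a map then never have to be prepared simultaneously, and exchanging two variables comes down to comparing two radii (Lemma~\ref{exchange}).
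\item The induction is on the whole description of the kernel, over all base models. Only one variable is ever integrated out, and only the first two variables are ever compared.
\item Any definable function becomes continuous after an arbitrarily small definable displacement of its argument (Lemma~\ref{displace}). A proper invariant set does not notice the displacement, so it can be prepared like any other set.
\end{itemize}

Much else is borrowed. The lifting map, blowups and their confluence, the indivisibility of generic polydiscs, and the straightening of sets by translations come from \cite{HK, Y1}. The dichotomy in Lemma~\ref{exchange} is the one behind the Fubini theorems of \cite{CL, HK, Y1}. Apertures, the use of definable compactness, and the device of freezing a construction on finitely many small discs come from \cite{Y2}. No result of \cite{Y2} and no earlier integration theorem is used, however. Beyond elementary $o$-minimality \cite{D98}, the proof rests on the three facts in \S~\ref{prelim}.

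\section{Definable sets and functions}

\subsection{Preliminaries}\label{prelim}

\begin{nota}
``Definable'' and $\dcl$ are over $\cS$, and ``$T$-definable'' means definable over $\VF(\cS)$ in the language of $T$. Put $\RV_0 = \RV\cup\{0\}$ and $\rv(0) = 0$. The valuation, on $\VF$, $\RV_0$, or $\Gamma$, is denoted by $v$. It takes values in $\absG\cup\{\infty\}$, written additively.

A \emph{disc} is a set $\gb = b + r\MM$ with $r \neq 0$, and $\rad\gb = v(r)$. A \emph{polydisc} is a product of discs. For $p \in \RV^n$, let $p^\sharp$ be the polydisc $\rv^{-1}(p)$, let $\Pi p = p_1\cdots p_n$, and let $p_{\tilde i}$ be $p$ with its $i$th entry deleted. The fiber of a set $W$ over $a$ is $W_a$. The \emph{$\VF$-fibers} of $A\sub\VF^n\times\RV_0^m$ are the sets $A_t \sub \VF^n$, and its \emph{$\RV$-fibers} are the sets $A_x\sub\RV_0^m$.
\end{nota}

\begin{fact}[{\cite[\S~3]{DL}}]\label{qe}
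Every definable subset of $\VF^n$ is a boolean combination of conditions $g(x)\geq 0$ and $g(x)\in\OO$ with $g$ $T$-definable, and $\VF$ is weakly $o$-minimal. For every tuple $a$ in $\VF$, the model of $T$ generated by $\VF(\cS)$ and $a$ is the $\VF$-sort of an elementary submodel $\cS\la a\ra$.
\end{fact}

By compactness, definable functions $\VF^n\to\VF$ are piecewise $T$-definable, and there are definable Skolem functions on $\VF^n$. Everything we prove over $\cS$ also holds over $\cS\la a\ra$.

\begin{fact}[Preparation {\cite[Corollary~2.6.6 and \S~6.3]{CHR}}]\label{prep}
For every definable $W\sub\VF\times\RV_0^m$ there is a finite definable set $C\sub\VF$ such that $W_y$ is constant as $y$ ranges over any disc disjoint from $C$.
\end{fact}

We say that $C$, or a tuple listing it, \emph{prepares} $W$. By compactness, if $W\sub\VF^n\times\VF\times\RV_0^m$ is definable then there is a definable $c:\VF^n\to\VF^N$ such that $c(x)$ prepares $W_x$ for all $x$. Preparing a graph shows that a definable map from a set in $\RV_0$ to $\VF$ has finite image. Hence definable bijections preserve the property of having finite $\RV$-fibers.

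\begin{fact}[{\cite[Remark~2.28]{Y1}, \cite[Theorem~A and Proposition~5.8]{D97}}]\label{rvfact}
The operator $\dcl$ satisfies exchange on $\RV_0$, and $p\in\RV^n$ is independent if and only if every definable set containing $p$ is a neighborhood of $p$ in the order topology. With parameters, the structure induced on $\K$ is that of a model of $T$, and definable maps $\K^n\to\absG$ have finite image.
\end{fact}

So a tuple in $\RV_0$ has a \emph{rank}, which is the length of a \emph{basis}, that is, of a maximal independent subtuple. If $F:\RV^n\to\RV$ is definable and $p$ is independent then $F^*(z) = F(pz)/F(p)$ is $\K$-valued and $C^1$ near $1\in\K^n$, since the set of points $p$ where this fails has empty interior. If $p,q\in\RV^k$ are independent and interdefinable, write $q = F(p)$ with $F$ definable and set
\[
\jcb_{\RV}(p,q) = \frac{\Pi q}{\Pi p}\det DF^*(1)\in\RV .
\]
The determinant is nonzero by the chain rule. This is the $\RV$-Jacobian of \cite{Y2}.

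\subsection{Generic polydiscs}

\begin{lem}\label{generic}
Let $p\in\RV^n$ be independent. For every definable $W\sub\VF^n\times\RV_0^m$, the fiber $W_a$ is the same for all $a\in p^\sharp$. Consequently:
\begin{enumerate}
\item $\RV(\cS\la a\ra)\sub\dcl(p)$ for all $a\in p^\sharp$;
\item no nonempty proper subset of $p^\sharp$ is definable with parameters from $\RV$;
\item every definable $g:\VF^n\to\VF$ agrees on $p^\sharp$ with a $T$-definable $C^1$ function, and $\rv\circ g$ and each $\rv\circ\,\partial_ig$ are constant there.
\end{enumerate}
\end{lem}
\begin{proof}
The consequences follow directly from the first claim and Fact~\ref{qe}. For (3), note that a definable set with empty interior cannot contain $p^\sharp$ and so misses it.

We prove the first claim by induction on $n$. Fix $i$ and $a_{\tilde i}\in p_{\tilde i}^\sharp$. By (1) for $p_{\tilde i}$, the disc $p_i^\sharp$ has no point in $\cS\la a_{\tilde i}\ra$. By preparation over this model, $W_a$ does not depend on $a_i\in p_i^\sharp$. As $i$ was arbitrary, the claim follows.
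\end{proof}

\begin{cor}\label{section}
Let $p\in\RV^n$ be any tuple and $r$ a $p$-definable element of $\RV$, $\Gamma$, or $\absG$. There is a definable function $\lambda$ that is $C^1$ on $p^\sharp$ and such that $\rv\circ\lambda$ is constant on $p^\sharp$ and represents $r$. In particular, $r$ has a $p$-definable representative in $\RV$.
\end{cor}
\begin{proof}
Replace $p$ by a basis and take $a\in p^\sharp$. Then $r$ lies in the model $\cS\la a\ra$, so it is represented by some $\lambda(a)$. Apply Lemma~\ref{generic}(3).
\end{proof}

A set in $\RV_0$, $\Gamma$, or $\absG$ is \emph{doubly bounded} if the finite valuations of its coordinates lie in a bounded interval of $\absG$. We tolerate the coordinate $0\in\RV_0$, which can always be coded away.

\begin{lem}\label{db}
The image of a doubly bounded definable set $U\sub\RV_0^m$ under a definable map into $\RV_0$, $\Gamma$, or $\absG$ is doubly bounded.
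\end{lem}
\begin{proof}
Let $p$ be a basis of $u\in U$, let $a\in p^\sharp$, and put $\cS_i = \cS\la a_1,\dots,a_i\ra$. Since $p_i\notin\RV(\cS_{i-1})$, we have $v(a_i-b)\leq v(p_i)$ for all $b\in\VF(\cS_{i-1})$. Also $v(p_i)$ lies between two definable values. So $a_i$ belongs to a closed bounded interval, defined over $\cS_{i-1}$, that avoids the discontinuities of any given function that is $T$-definable over $\cS_{i-1}$. The function is bounded on that interval. Thus $\VF(\cS_{i-1})$ is cofinal in $\VF(\cS_i)$. The image of $u$ lies in $\cS\la a\ra$, so its valuation is infinite or lies between two definable values. Now use compactness.
\end{proof}

\subsection{Derivatives and continuity}

Call a function $g$ \emph{regular} on a disc if it agrees there with a $T$-definable $C^1$ function and $\rv\circ g'$ is constant there. By Facts~\ref{qe} and~\ref{prep}, a definable function $\VF\to\VF$ is regular on all discs that avoid a suitable finite definable set. The next lemma applies to every nonconstant regular function.

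\begin{lem}\label{disc}
Let $g$ be a $T$-definable function that is continuous and monotone on a disc $\gb$, with $v(g') = \gamma\in\absG$ at all but finitely many points of $\gb$. Then $g$ maps $\gb$ homeomorphically onto a disc of radius $\gamma+\rad\gb$.
\end{lem}
\begin{proof}
Split the segment between $x,y\in\gb$ at the exceptional points and apply the mean value theorem. All increments have the same sign, so $v(g(x)-g(y)) = \gamma+v(x-y)$. Hence $g(\gb)$ lies in the disc of the stated radius around $g(x)$, and it has points on both sides of $g(x)$ at every valuative distance that occurs in this disc. As $g(\gb)$ is convex and $\absG$ is dense, it fills the disc.
\end{proof}

\begin{lem}\label{jac}
Let $p,q\in\RV^k$ be independent and interdefinable, and let $G$ be a definable map with $G(p^\sharp)\sub q^\sharp$. Then $\rv(\det DG) = \jcb_{\RV}(p,q)$ on $p^\sharp$.
\end{lem}
\begin{proof}
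Write $q = F(p)$, fix $a\in p^\sharp$, and put $G^*(z) = G(az)/G(a)$, coordinatewise. The conclusions of Lemma~\ref{generic}(3) for $G$ persist in a neighborhood of $p$. So, for $\res(z)$ near $1$, we have $\res G^*(z) = F^*(\res z)$, and $\rv(\partial_jG_i(az))$ is a definable function of $\rv(az)$. By the remark after Fact~\ref{rvfact}, we may write $\partial_jG_i^*(z) = \partial_jG_i^*(1)\eta(z)$, where $\eta(z)\in\OO^\times$ and $\res\eta(z)\to1$ as $\res z\to1$. For $h\in\OO^\times$ with small residue, the mean value theorem gives
\[
(G_i^*(1+he_j)-1)/h = \partial_jG_i^*(1)\,\eta(\xi)
\]
with $\xi$ between $1$ and $1+he_j$. The left side reduces to a difference quotient of $F_i^*$. Letting $\res h\to0$, we find that $DG^*(1)$ has entries in $\OO$ and reduces to $DF^*(1)$. Take determinants.
\end{proof}

\begin{lem}\label{compact}
Let $X\sub\VF^n$ be definable, closed, and bounded.
\begin{enumerate}
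\item If finitely many definable open sets cover $X$ then there is a definable $\delta\neq0$ such that each $x+(\delta\MM)^n$, $x\in X$, lies in one of them.
\item A continuous definable map $X\to\VF^N$ is bounded and uniformly continuous. If it is injective then its inverse is continuous.
\end{enumerate}
\end{lem}
\begin{proof}
A definable curve $\VF^+\to X$ is $T$-definable near $0$ and therefore has a limit in $X$ at $0$. If one of the claims failed, Skolem functions would give a curve, or a pair of curves, of counterexamples parametrized by $\delta\to0$. This contradicts openness, continuity, or injectivity at the limit.
\end{proof}

\begin{lem}\label{displace}
Let $X\sub\VF^n$ be a polydisc, $c:\VF^n\to\VF^N$ a map, and $\epsilon\in\VF^\times$, all definable. There is a definable $\rho:X\to\VF^n$ such that $\rho(x)-x\in(\epsilon\MM)^n$ for all $x$ and $c\circ\rho$ is continuous.
\end{lem}
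\begin{proof}
The map $c$ agrees with $T$-definable maps on pieces cut out by conditions $g\geq0$ and $g\in\OO$. Take an $o$-minimal cell decomposition such that, on each cell, these maps are continuous and each $g$ is continuous of constant sign. Since $\OO$ is clopen, $c$ is continuous on every cell $Z$.

Some coordinate projection maps $Z$ homeomorphically onto an open cell, so there is a continuous definable retraction $\rho_Z$ of an open set onto $Z$. The set $O_Z = \{x:\rho_Z(x)-x\in(\epsilon\MM)^n\}$ is open and contains $Z$. Take $\delta$ for the cover $(O_Z)_Z$ as in Lemma~\ref{compact}(1), and put $\rho(x) = \rho_Z(x)$ for the first $Z$ with $x+(\delta\MM)^n\sub O_Z$. This choice of $Z$ is locally constant in $x$.
\end{proof}

\section{Grothendieck semirings}

\subsection{The categories}

Let $\Omega$ be one of the groups $\RV$, $\Gamma$, $\absG$, viewed as a multiplicative quotient of $\VF^\times$ and of $\RV$. Volume forms take values in $\Omega$, and equations between them are read in $\Omega$. The prefix $\mu$ below stands for the $\mu$ of \cite{Y2} if $\Omega = \RV$, and for $\mu_\Gamma$ if $\Omega = \Gamma$.

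\begin{defn}[$\VF$-categories]
An object of $\mu\VF[k]$ is a definable pair $\bm A = (A,\omega)$, where $A\sub\VF^k\times\RV_0^m$ has finite $\RV$-fibers and $\omega:A\to\Omega$. A definable subset of $A$ is \emph{null} if its projection to $\VF^k$ has empty interior. A morphism $G:(A,\omega)\to(B,\sigma)$ is a definable bijection between complements of null sets that is \emph{measure-preserving}: outside a null set,
\[
\omega = (\sigma\circ G)\cdot\jcb_{\VF}G .
\]
The Jacobian is computed with the $\RV$-coordinates held fixed.

An object is \emph{$\epsilon$-invariant} if $A$ and $\omega$ are invariant under translation by $(\epsilon\MM)^k$. It is \emph{proper invariant} if this holds for some definable $\epsilon\neq0$, its $\VF$-coordinates are bounded, and its $\RV$-coordinates and $\omega(A)$ are doubly bounded. These are the objects of $\mu\VF^\diamond[k]$. Its morphisms are the compositions of definable measure-preserving homeomorphisms between such objects that are \emph{relatively unary}, meaning that they change at most one $\VF$-coordinate. Here the $\RV$-coordinates carry the discrete topology.
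\end{defn}

In \cite{Y2} the generating morphisms of $\mu\VF^\diamond[k]$ are required to be continuous and proper covariant. By Lemma~\ref{compact}, applied with parameters to their $\VF$-fibers, these are the same maps.

\begin{defn}[$\RV$-categories]\label{rvcat}
An object of $\mu\RV[k]$ is a definable triple $\bm U = (U,f,\omega)$, where $U\sub\RV_0^m$, $f:U\to\RV^k$ is finite-to-one, and $\omega:U\to\Omega$. Since $\RV$ is ordered, $u$ and $f(u)$ are interdefinable. The \emph{weight} of $u\in U$ is
\[
w(u) = v(\omega(u))+v(\Pi f(u))\in\absG .
\]
A morphism $(U,f,\omega)\to(V,g,\sigma)$ is a definable bijection $F:U\to V$ such that
\begin{enumerate}
\item[(a)] $F$ preserves weights;
\item[(b)] $\omega(u) = \sigma(F(u))\cdot\jcb_{\RV}(f(u),g(F(u)))$ for every $u$ of rank $k$.
\end{enumerate}
The full subcategory $\mu\RV^{\db}[k]$ consists of the objects for which $f(U)$ is doubly bounded. By Lemma~\ref{db}, it is equivalent to ask that $U$ be doubly bounded.
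\end{defn}

Condition (b) says that the Jacobian identity holds outside a definable set whose image under $f$ has empty interior. It is therefore first-order in any parameters. If $\Omega = \absG$ then it follows from (a).

We call $k$ the \emph{degree} of an object. For each category, $\gsk$ denotes the semigroup of isomorphism classes under disjoint union. The symbol $[*]$ indicates the direct sum over all degrees, which is a graded semiring under cartesian product.

\begin{conv}
In the \emph{plain case} we work in $\mu\VF[k]$ and $\mu\RV[k]$, the letter $\epsilon$ stands for $0$, and null sets are discarded tacitly. In the \emph{bounded case} we work in $\mu\VF^\diamond[k]$ and $\mu\RV^{\db}[k]$, and $\epsilon$ stands for a nonzero definable element of $\VF$. Statements about $\VF$-objects and $\RV$-objects cover both cases.
\end{conv}

\begin{defn}[Lifting]
The lift $\LL\bm U$ of $\bm U = (U,f,\omega)$ is the set $\bigcup_{u\in U}f(u)^\sharp\times\{u\}$ with the form $(x,u)\mapsto\omega(u)$. In the bounded case it is proper invariant.
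\end{defn}

\subsection{Blowups}

\begin{defn}\label{blowup}
For $t\in\RV_0$ with $v(t)\geq0$, let $\RV^{\circ\circ}(t)$ be the set $\{s\in\RV:0<v(s)\leq v(t)\}$ together with, if $t\neq0$, one extra copy of $t$, called the \emph{core}.

Let $\bm U = (U,f,\omega)$ be an $\RV$-object such that $f_{\tilde j}$ is finite-to-one. Let $t:U\to\RV_0$ be a definable function with $v\circ t\geq0$, identically zero in the plain case and nowhere zero in the bounded case. The \emph{elementary blowup} $\bm U^\flat$ in the $j$th coordinate with \emph{aperture} $t$ consists of the pairs $(u,s)$ with $s\in\RV^{\circ\circ}(t(u))$, equipped with
\[
f^\flat_{\tilde j}(u,s) = f_{\tilde j}(u),\qquad f_j^\flat(u,s) = sf_j(u),\qquad\omega^\flat(u,s) = \omega(u).
\]
A \emph{blowup} of an arbitrary $\RV$-object replaces each of finitely many disjoint definable subobjects, the \emph{loci}, by an elementary blowup of an isomorphic copy. Write $\bm U\sim\bm V$ if $\bm U$ and $\bm V$ have isomorphic iterated blowups. This relation is $\misp$ in the plain case and $\mdsp$ in the bounded case.
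\end{defn}

\begin{lem}\label{equiv}
The relation $\sim$ is an equivalence relation and is compatible with disjoint unions.
\end{lem}
\begin{proof}
Only transitivity needs proof. The \emph{depth} of a blowup of $\bm U$ is the function on $U$ equal to $v\circ t$ on the loci and to $0$ elsewhere. We claim that the depth determines the blowup up to isomorphism.

Loci have no points of rank $k$, so a blowup of depth $0$ does not change the isomorphism class. After partitioning $U$, we therefore have a morphism $F:(U,f,\omega)\to(V,g,\sigma)$ and elementary blowups of the two sides, in coordinates $i$ and $j$, whose depths correspond under $F$. Send cores to cores, and send any other $(u,s)$ to $(F(u),\lambda(u)s)$, where $\lambda(u)\in\K^\times$. This preserves weights. If $(u,s)$ has rank $k$ then the $\RV$-Jacobian there is
\[
\pm\jcb_{\RV}\bigl(f_{\tilde i}(u),g_{\tilde j}(F(u))\bigr)\,\lambda(u)\,g_j(F(u))/f_i(u).
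\]
It does not depend on $s$, and by (a) it has the right valuation. So a definable choice of $\lambda$ makes (b) hold, which proves the claim.

Now take two blowups of $\bm U$, with apertures $t,t'$ and depths $\tau,\tau'$. Blow up the first one again over the set where $\tau<\tau'$: outside its loci, use the data of the second one, and inside its loci, blow up the cores with aperture $t'/t$. The result is a blowup of $\bm U$ of depth $\max(\tau,\tau')$. By symmetry and the claim, any two blowups of $\bm U$ have isomorphic blowups. By induction on the number of steps the same holds for iterated blowups, and transitivity follows.
\end{proof}

\subsection{The two corrections}

The following examples are not used in the proof.

\begin{exam}[Signs]\label{ex:sign}
In \cite[Definition~3.10]{Y2}, morphisms must preserve the \emph{signed weight}, that is, the class of $\omega(u)\Pi f(u)$ in $\Gamma$. For $\Gamma$-volume forms this is the only condition. Consider the intervals $(0,1)$ and $(-1,0)$ of $\K$, with $f$ the identity and $\omega = 1$. Their lifts are isomorphic in all the $\VF$-categories, through $x\mapsto x-1$. In degree $1$, a blowup replaces only finitely many points, and replaces them by points of larger weight. Thus every iterated blowup of $(0,1)$ has infinitely many points of signed weight $1$, while those of $(-1,0)$ have none. With signed weights, then, blowups do not account for the kernel of $\LL$.
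\end{exam}

\begin{exam}[Apertures]\label{ex:aper}
In \cite[Definition~5.2]{Y2}, apertures are constant. We construct an invariant of such blowups in the bounded case.

A splitting $\RV\cong\K^\times\times\absG$ that respects power functions turns definable sets in $\RV$ into finite unions of products of definable sets in the two $o$-minimal factors. Multiplying their Euler characteristics gives an Euler characteristic $\chi$ on doubly bounded sets; compare \cite[\S~4]{Y1}. The function $\phi_{\bm U}(\delta) = \chi(w^{-1}(\delta))$ depends only on the isomorphism class of $\bm U$, and it is an integer combination of indicator functions $\one_{[\alpha,\beta]}$, $\alpha\leq\beta$. Using one-sided limits, put
\[
m(\phi) = \sum_\delta\bigl(2\phi(\delta)-\phi(\delta^-)-\phi(\delta^+)\bigr)\,\delta,\qquad\text{so that}\quad m(\one_{[\alpha,\beta]}) = \alpha+\beta .
\]
Since $\chi(\K^\times) = -2$, an elementary blowup of constant depth $\tau$ convolves $\phi_{\bm U}$ with $\one_{\{\tau\}}-2\cdot\one_{(0,\tau]}$. This turns $\one_{[\alpha,\beta]}$ into $\one_{[\alpha+\tau,\beta+\tau]}+2\cdot\one_{[\alpha,\beta]}-2\cdot\one_{[\alpha,\beta+\tau]}$, so it preserves $m$.

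Now let $\gamma>0$ be definable, $U = \{u\in\RV^+:0\leq v(u)\leq\gamma\}$, $f(u) = (u,1)$, and $\omega(u) = 1/u$. Blow up the second coordinate with aperture $t(u) = u$. Then
\[
\phi_{\bm U} = -\one_{\{0\}},\qquad\phi_{\bm U^\flat} = \one_{[0,\gamma]}-2\cdot\one_{\{0\}},
\]
and $m$ takes the values $0$ and $\gamma$. Yet $\LL\bm U\cong\LL\bm U^\flat$ in $\mu\VF^\diamond[2]$: send $(x,y)$ to $(x,y-1)$ if $v(y-1)\leq v(x)$, and to $(x,y-1+x)$ otherwise. So constant apertures do not account for the kernel of $\LL$, even with unsigned weights.
\end{exam}

\section{Lifting and straightening}

\subsection{Lifting morphisms and blowups}

\begin{lem}\label{lift}
Isomorphic $\RV$-objects have isomorphic lifts.
\end{lem}
\begin{proof}
Let $F:(U,f,\omega)\to(V,g,\sigma)$ be a morphism and fix $u\in U$. Among the tuples in $\RV^k$ that are interdefinable with $u$, we can pass from $f(u)$ to $g(F(u))$ by changing one entry at a time. Indeed, two entries can be swapped through $(a,b)$, $(a,ab)$, $(b,ab)$, $(b,a)$. A basis of $g(F(u))$ can be brought in by Steinitz exchange, and the remaining entries can then be overwritten.

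Consider one step, say from $p = (p',p_k)$ to $q = (p',q_k)$. We construct a relatively unary $C^1$ homeomorphism $p^\sharp\to q^\sharp$ whose Jacobian has constant image in $\RV$, of valuation $v(q_k/p_k)$.

Suppose first that $p_k\in\dcl(p')$, and hence $q_k\in\dcl(p')$. Corollary~\ref{section} gives functions $\alpha,\beta,\lambda$ on $p'^\sharp$ that represent $p_k$, $q_k$, and any prescribed $u$-definable element of $\Omega$ of valuation $v(q_k/p_k)$. Use the map
\begin{equation}\label{affine}
(x',x_k)\longmapsto\bigl(x',\ \beta(x')+\lambda(x')(x_k-\alpha(x'))\bigr).
\end{equation}
Otherwise, we may ignore the entries of $p'$ outside a basis and assume that $p$ and $q$ are independent. Take $\lambda$ on $p^\sharp$ representing $q_k$. The map $x\mapsto(x',\lambda(x))$ sends $p^\sharp$ onto $q^\sharp$, by Lemma~\ref{generic}(2). So the constant $\rv(\partial_k\lambda)$ is nonzero, and the map is a homeomorphism. Its Jacobian has the stated valuation by Lemma~\ref{disc}.

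The composite of these steps maps $f(u)^\sharp$ onto $g(F(u))^\sharp$, and its Jacobian has a constant image $J\in\RV$. If $u$ has rank $k$ then $\omega(u) = \sigma(F(u))J$, by Lemma~\ref{jac} and (b). If not, the two sides have the same valuation by (a), and some entry of $g(F(u))$ is definable over the others. One more step (\ref{affine}), with $p = q$, then makes the two sides equal.

By compactness, $U$ has a finite definable partition on each piece of which the same formulas work for all $u$. Over each piece, give the intermediate sets the transported forms. They are then lifts of $\RV$-objects, doubly bounded in the bounded case, and every step is a morphism.
\end{proof}

\begin{lem}\label{liftblow}
If $\bm U\sim\bm V$ then $\LL\bm U\cong\LL\bm V$.
\end{lem}
\begin{proof}
By Lemma~\ref{lift}, it suffices to treat an elementary blowup as in Definition~\ref{blowup}. By Corollary~\ref{section} and compactness, there are uniformly definable $C^1$ functions $\alpha_u,\beta_u$ on $f_{\tilde j}(u)^\sharp$ with $\rv\circ\alpha_u = f_j(u)$ and $\rv\circ\beta_u = t(u)f_j(u)$; in the plain case $\beta_u = 0$. Given $(x,u)\in\LL\bm U$, put $z = x_j-\alpha_u$. If $z\notin\beta_u\MM$, replace $x_j$ by $z$ and $u$ by $(u,\rv(z)/f_j(u))$. The remaining points form a null set in the plain case. In the bounded case, replace their $x_j$ by $z+\beta_u$ and $u$ by the core over $u$. This is an isomorphism onto $\LL\bm U^\flat$, with Jacobian $1$.
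\end{proof}

\subsection{Straightening}

\begin{defn}
A \emph{polydisc family} is a $\VF$-object whose nonempty $\VF$-fibers, called \emph{tiles}, are polydiscs on each of which the form is constant. Its projection to the $\RV$-coordinates is its \emph{index set}.

An isomorphism of $\VF$-objects is \emph{over the $j$th axis} if it preserves the coordinate $x_j$. In the bounded case we require this of each of its relatively unary factors.
\end{defn}

By Lemma~\ref{db}, a polydisc family with bounded $\VF$-coordinates and doubly bounded index set is automatically proper invariant.

\begin{nota}[Labels]\label{label}
Let $\rv_\epsilon(z)$ be $0$ if $z\in\epsilon\MM$, and $\rv(z)$ otherwise. For a nonempty tuple $c$ in $\VF$, put $\ell_c(y) = (\rv_\epsilon(y-c_l))_l$. Given a value $s$ of $\ell_c$, let $l = l(s)$ be the first index for which $v(s_l)$ is maximal. Since discs that meet are nested,
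\[
\ell_c^{-1}(s) = c_l+\gd_s,\qquad\text{where }\ \gd_s = s_l^\sharp\ \text{ if }s_l\neq0,\qquad\gd_s = \epsilon\MM\ \text{ if }s_l = 0 .
\]
Fibers of the first kind are discs that avoid $c$. Those of the second kind are called \emph{cores}. In the plain case the cores are points and are discarded.
\end{nota}

\begin{prop}\label{straight}
Every $\VF$-object is isomorphic to a lift. It is also isomorphic to a polydisc family over any prescribed axis.
\end{prop}
\begin{proof}
Say the axis is the first. Call $(A,\omega)$ \emph{$i$-straight} if every $\VF$-fiber is a product $X_t\times\gp_t$, with $X_t\sub\VF^i$ and $\gp_t$ a polydisc, and $\omega$ does not depend on $x_{i+1},\dots,x_k$. Every object is $k$-straight, and the $0$-straight objects are the polydisc families. We pass from $i$ to $i-1$.

Write $x' = (x_1,\dots,x_{i-1})$. Let $W$ be the set of $(x',x_i,t,r)$ such that $(x',x_i)\in X_t$ and $r\in\RV$ represents the value of $\omega$ there. Choose a definable map $c$ such that $c(x')$ prepares $W_{x'}$. In the bounded case, choose $\epsilon$ so that the object is $\epsilon$-invariant, and apply Lemma~\ref{displace} on a polydisc containing all relevant $x'$. Since $W_{\rho(x')} = W_{x'}$, we may replace $c$ by $c\circ\rho$ and so assume that $c$ is continuous.

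In both cases $W_{(x',x_i)}$ depends only on $x'$ and the label $s = \ell_{c(x')}(x_i)$. Replace $x_i$ by $x_i-c_{l(s)}(x')$ and append $s$ to the $\RV$-coordinates. This map is relatively unary with Jacobian $1$. Its image has $\VF$-fibers of the form $X_{t,s}\times\gd_s\times\gp_t$ and is $(i-1)$-straight. In the bounded case $c$ is bounded and uniformly continuous, so $s$ is doubly bounded and uniformly locally constant. The map is then a homeomorphism onto a proper invariant object.

After $k$ steps, every factor of every tile is some $\gd_s$. Translating the factors $\epsilon\MM$ by $\epsilon$ produces a lift. In the step $i = 1$ the $c_l$ are constants, so we also get a polydisc family if we append the label without translating. That isomorphism is over the first axis.
\end{proof}

\section{Integration}

\subsection{Contracting polydisc families}

\begin{defn}
Let $\bm P$ be a polydisc family with index set $U$, tiles $\gb_{u1}\times\dots\times\gb_{uk}$, and form $\omega(u)$. The \emph{weight} of a tile is $v(\omega(u))+\sum_i\rad\gb_{ui}$. A \emph{gauge} for $\bm P$ is a definable map $f:U\to\RV^k$ with $v(f_i(u)) = \rad\gb_{ui}$ for which there is a finite definable set $C\sub\VF$ such that each $\gb_{ui}$ either meets $C$ or equals $c+f_i(u)^\sharp$ for some $c\in C$. The triple $\bm P_\downarrow = (U,f,\omega)$ is a \emph{contraction} of $\bm P$.
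\end{defn}

Gauges exist. Let $C$ be nonempty and prepare the sets $\{(y,u):y\in\gb_{ui}\}$. If $\gb_{ui}$ avoids $C$ then it is a maximal disc that does so, and hence has the form $c+r^\sharp$ with $c\in C$. For the other discs, take representatives of the radii from Corollary~\ref{section}, and use compactness.

The value $f_i(u)$ determines $\gb_{ui}$ up to finitely many possibilities, and a point lies in only finitely many tiles. So $f$ is finite-to-one, and $\bm P_\downarrow$ is an $\RV$-object. For the same reason, for every $c\in\VF$,
\begin{equation}\label{locus}
f_{\tilde i}\text{ is finite-to-one on }\{u\in U:c\in\gb_{ui}\}.
\end{equation}
Note that $\bm U$ is a contraction of $\LL\bm U$, with $C = \{0\}$.

\begin{lem}\label{tile}
Suppose that a definable measure-preserving bijection $G:\bm P\to\bm Q$ of polydisc families maps each tile onto a tile of the same weight. Then $\bm P_\downarrow\cong\bm Q_\downarrow$, for any gauges $f,g$. In particular, the isomorphism class of $\bm P_\downarrow$ does not depend on the gauge.
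\end{lem}
\begin{proof}
The induced bijection $F$ of index sets satisfies (a). Let $u$ have rank $k$. By (\ref{locus}), no factor of the tiles at $u$ and $F(u)$ contains a definable point. So these tiles are $c+f(u)^\sharp$ and $d+g(F(u))^\sharp$ with $c,d$ definable. They meet no null set, by Lemma~\ref{generic}(2). Since $u\in\dcl(f(u))$, the map $x\mapsto G(c+x,u)-d$ on $f(u)^\sharp$ is the restriction of a definable map. Lemma~\ref{jac} now gives (b).
\end{proof}

Let $\bm P$ be an $\epsilon$-invariant polydisc family and $c$ a definable tuple in $\VF$. Appending the label $\ell_c(x_j)$ to the $\RV$-coordinates gives another $\epsilon$-invariant polydisc family $\bm P^c$, the \emph{cut} of $\bm P$ at $c$ along the $j$th axis.

\begin{lem}\label{cut}
$\bm P^c_\downarrow\sim\bm P_\downarrow$.
\end{lem}
\begin{proof}
We may cut at one point $c$ at a time. A tile with $c\notin\gb_{uj}$ is unaffected. If $c\in\gb_{uj}$ then $\gb_{uj}$ splits into the discs $c+s^\sharp$ with $v(f_j(u))<v(s)\leq v(\epsilon)$ and, in the bounded case, the core $c+\epsilon\MM$. Gauge these by $s$ and $\rv(\epsilon)$. In view of (\ref{locus}), the new contraction is the blowup of $\bm P_\downarrow$ with locus $\{u:c\in\gb_{uj}\}$ and aperture $\rv(\epsilon)/f_j(u)$.
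\end{proof}

\subsection{Changing the axis}

\begin{lem}\label{dimone}
Let $\bm P,\bm Q$ be isomorphic polydisc families of degree $1$. There is a polydisc family $\bm R$, isomorphic to $\bm Q$ over the axis, with $\bm R_\downarrow\sim\bm P_\downarrow$.
\end{lem}
\begin{proof}
Let $G$ be an isomorphism. Since the $\RV$-fibers are finite, $G$ is given by finitely many definable functions of $x$. So there is a cut $\bm P^c$ such that, on each tile other than a core, $G$ is regular and maps into a single tile of $\bm Q$.

In the bounded case there are also finitely many core tiles. For small $\epsilon$, the map $G$ sends each of them into a single tile of $\bm Q$, by continuity, and is $T$-definable on each of them, by weak $o$-minimality. Being continuous and injective, it is monotone there. As it is measure-preserving, $v(G')$ is constant there outside a finite set.

By Lemma~\ref{disc}, $G$ maps every tile of $\bm P^c$ onto a disc, and with the form of $\bm Q$ this disc has the same weight as the tile. These discs, indexed like the tiles of $\bm P^c$, form a polydisc family $\bm R$ that differs from $\bm Q$ only in its $\RV$-coordinates. By Lemmas~\ref{tile} and~\ref{cut}, $\bm R_\downarrow\cong\bm P^c_\downarrow\sim\bm P_\downarrow$.
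\end{proof}

\begin{lem}\label{exchange}
Let $\bm A$ be a $\VF$-object of degree $k\geq2$. There are polydisc families $\bm P$ and $\bm Q$, isomorphic to $\bm A$ over the first and the second axis respectively, with $\bm P_\downarrow\cong\bm Q_\downarrow$.
\end{lem}
\begin{proof}
Run the proof of Proposition~\ref{straight}. The steps $i\geq3$ are over both axes, so we may assume that $\bm A$ is $2$-straight. The step $i = 2$ uses some functions $c_l(x_1)$ and some $\epsilon$. In the step $i = 1$ we are free to enlarge the preparing tuple and to shrink the cores. So we arrange that each $c_l$ is regular on the fibers of this last label that are not cores. In the bounded case we also arrange, by continuity, that each $c_l$ is constant modulo $\epsilon\MM$ on the cores. Let $\bm P$ be the resulting family over the first axis.

A tile $\gb\times\gd\times\gp$ of $\bm P$, with form $\omega$, corresponds to the subset
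\[
Z = \{(x_1,x_2):x_1\in\gb,\ x_2\in c(x_1)+\gd\}\times\gp
\]
of a $\VF$-fiber of $A$, where $c$ is one of the $c_l$. Put $\gc = c(\gb)+\gd$. There are two possibilities.
\begin{itemize}
\item The disc $c(x_1)+\gd$ does not depend on $x_1\in\gb$. This always holds if $\gb$ is a core. Then $Z = \gb\times\gc\times\gp$ is already a polydisc, of the same weight as the tile, and we leave it as it is.
\item Otherwise $c$ is regular and nonconstant on $\gb$, and the disc $c(\gb)$ is larger than $\gd$. So $c(\gb)+z = \gc$ for every $z\in\gd$, and $\rad\gc = v(c')+\rad\gb$. Replacing $x_1$ by $x_2-c(x_1)$ therefore maps $Z$ homeomorphically onto $\gd\times\gc\times\gp$, with Jacobian $-c'$. With the form $-\omega/\rv(c')$, this polydisc has the same weight as the tile.
\end{itemize}
These polydiscs, indexed like the tiles of $\bm P$, form a polydisc family $\bm Q$. The map $\bm A\to\bm Q$ just described changes no $\VF$-coordinate except $x_1$, so it is an isomorphism over the second axis. Lemma~\ref{tile} applies to the composite $\bm P\to\bm A\to\bm Q$.
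\end{proof}

\subsection{The kernel of $\LL$ and the main theorem}

Let $(\mathrm K_k)$ be the following statement: over every $\cS$, if $\bm P,\bm Q$ are isomorphic polydisc families of degree $k$ then $\bm P_\downarrow\sim\bm Q_\downarrow$.

\begin{lem}\label{slice}
Assume $(\mathrm K_{k-1})$. If two polydisc families $\bm P,\bm Q$ of degree $k$ are isomorphic over the $j$th axis then $\bm P_\downarrow\sim\bm Q_\downarrow$.
\end{lem}
\begin{proof}
Fix gauges. For $a\in\VF$, the slice $x_j = a$ of $\bm P$ is a polydisc family over $\cS\la a\ra$, with contraction $\bm U_a = (\{u:a\in\gb_{uj}\},f_{\tilde j},\omega)$. Define $\bm V_a$ from $\bm Q$ in the same way. If $a\notin\VF(\cS)$ then null sets have null slices, so the isomorphism restricts to an isomorphism of slices. By $(\mathrm K_{k-1})$, we have $\bm U_a\sim\bm V_a$ over $\cS\la a\ra$.

A \emph{certificate} for this relation is a finite list of $a$-definable sets in $\RV_0$: the data of the blowups and the final isomorphism. Its \emph{shape} consists of the discrete information, such as the number of steps, the coordinates blown up, and bounds on the sizes of finite fibers. For given formulas and shape, being a certificate is a first-order condition on $a$. By compactness there are uniformly definable certificates, of finitely many shapes, for all but finitely many $a$.

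By preparation, there is a definable tuple $c$, containing the exceptional points, such that $\bm U_a$, $\bm V_a$, and the certificate are constant on each disc avoiding $c$. In the bounded case, choose $\epsilon$ so that $\bm P$ and $\bm Q$ are $\epsilon$-invariant. Then $\bm U_a$ and $\bm V_a$ are also constant on each core, and throughout that core we use the certificate of one of its nonexceptional definable points. All data now depend only on the label $s = \ell_c(a)$, and we index them by $s$.

Let $r(s)$ be $s_{l(s)}$, or $\rv(\epsilon)$ if $s$ labels a core. The map $r$ is finite-to-one. Given a definable family $(\bm X_s)_s$ of $\RV$-objects of degree $k-1$, let $\sum_s\bm X_s$ be their disjoint union, made into an object of degree $k$ by inserting $r(s)$ as the $j$th coordinate of the map to $\RV^k$. Then
\[
\bm P^c_\downarrow = \textstyle\sum_s\bm U_s,\qquad\bm Q^c_\downarrow = \sum_s\bm V_s .
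\]
A sum of isomorphisms is an isomorphism. Indeed, weights are shifted by $v(r(s))$ on both sides. If $(s,u)$ has rank $k$ then $u$ has rank $k-1$ over $s$, so (b) holds at $u$ in the summand. It then holds in the sum, because the coordinate $r(s)$ is preserved and the Jacobian matrix is block triangular. A sum of elementary blowups in a fixed coordinate is an elementary blowup, whose aperture may depend on $s$. In the bounded case, all the sums that arise from the certificates are doubly bounded, by Lemma~\ref{db}.

Summing the certificates, one shape at a time, gives $\bm P^c_\downarrow\sim\bm Q^c_\downarrow$. Now apply Lemma~\ref{cut}.
\end{proof}

\begin{prop}\label{kernel}
The statement $(\mathrm K_k)$ holds for all $k$.
\end{prop}
\begin{proof}
In degree $0$ the $\VF$-category and the $\RV$-category coincide. Assume $(\mathrm K_{k-1})$. If $k = 1$, combine Lemmas~\ref{dimone} and~\ref{slice}.

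Let $k\geq2$. For a $\VF$-object $\bm A$ and $j\in\{1,2\}$, let $I_j(\bm A)$ be the $\sim$-class of $\bm P_\downarrow$, where $\bm P$ is any polydisc family isomorphic to $\bm A$ over the $j$th axis. This is well defined by Proposition~\ref{straight} and Lemma~\ref{slice}. It is additive, and it is invariant under isomorphisms over the $j$th axis. By Lemma~\ref{exchange}, $I_1 = I_2$; write $I$ for both. It remains to show that $I$ is invariant under every isomorphism $G:\bm A\to\bm B$.

In the bounded case this is clear, since a relatively unary morphism is over the first or the second axis.

In the plain case, let $(x,t)\in A$ with $x$ independent over $\VF(\cS)$, and let $y$ be the $\VF$-part of $G(x,t)$. Then $x$ and $y$ are interdefinable. At least one $z\in\{x_2,x_1+x_2\}$ lies outside $\dcl(y_1)$, and then both $(x_1,z)$ and $(y_1,z)$ are independent. Extend them to $\dcl$-bases of $\VF(\cS\la x\ra)$. This gives a chain of interdefinable $k$-tuples
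\[
x,\qquad(x_1,z,\dots),\qquad(y_1,z,\dots),\qquad y .
\]
So, on some definable subset of $A$ containing $(x,t)$, the map $G$ is a composition of three definable bijections that preserve the first, the second, and the first coordinate. With the transported forms on the two intermediate sets, they are isomorphisms over these axes. By compactness, finitely many such subsets, which we may take to be disjoint, cover $A$ up to a null set. By additivity, $I(\bm A) = I(\bm B)$.
\end{proof}

\begin{thm}\label{main}
Let the volume forms take values in $\RV$, in $\Gamma$, or in $\absG$. Then $\misp$ and $\mdsp$ are semiring congruences, and for every $k\geq0$ there are isomorphisms of semigroups
\[
\int_+:\gsk\mu\VF[k]\to\gsk\mu\RV[k]/\misp,\qquad
\int_+^\diamond:\gsk\mu\VF^\diamond[k]\to\gsk\mu\RV^{\db}[k]/\mdsp .
\]
Each sends $[\bm A]$ to the class of $[\bm U]$ if and only if $[\bm A] = [\LL\bm U]$. Their direct sums over $k$ are isomorphisms of graded semirings.
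\end{thm}
\begin{proof}
By Lemma~\ref{lift}, $\LL$ is defined on isomorphism classes. It respects degrees, disjoint unions, and products. It is surjective by Proposition~\ref{straight}. If $\bm U\sim\bm V$ then $[\LL\bm U] = [\LL\bm V]$, by Lemma~\ref{liftblow}. The converse follows from Proposition~\ref{kernel}, since $\bm U$ and $\bm V$ are contractions of their lifts. So $\sim$ is the kernel of $\LL$, and in particular a congruence. The integrals are the inverses of the induced isomorphisms.
\end{proof}

\begin{rem}
If $f_{\tilde j}$ is finite-to-one then $(U,f,\omega)$ is isomorphic to the product of $(U,f_{\tilde j},\omega f_j)$ and the point $1\in\RV$. Since the depth determines a blowup, $\misp$ is therefore generated by the single pair $([1],[\RV^{\circ\circ}])$ in degree $1$, where $\RV^{\circ\circ} = \rv(\MM\smallsetminus\{0\})$. Passing to Grothendieck rings gives $\mathbf K\mu\VF[*]\cong\mathbf K\mu\RV[*]/(\bm P)$, where $\bm P$ now denotes the element $[1]-[\RV^{\circ\circ}]$.
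\end{rem}

\end{document}
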